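\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[theorem]{Remarks}
\newcommand{\boxedresult}[1]{\par\medskip\noindent
\fbox{\begin{minipage}{0.97\textwidth}#1\end{minipage}}\par\medskip}

\title[Mean square values of $L$-functions without Dedekind sums]
{Mean square values of $L$-functions over subgroups
and bounds on relative class numbers, without Dedekind sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\chi$ run over the odd Dirichlet characters modulo a prime $p$
that are trivial on a subgroup of odd order $d$,
and let $\chi'$ be the induced character modulo $d_0p$.
For $d\leq\frac{\log p}{3\log\log p}$, Louboutin and Munsch found an asymptotic formula
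for the mean value of $|L(1,\chi')|^2$ and deduced bounds on relative class numbers.
Their proof rests on Dedekind sums and discrepancy theory.
Here we give a short proof that needs neither.
We pair the terms of the Dirichlet series, expand the square,
and bound the off-diagonal terms by their absolute values,
using only the factorization of $b^{2d}-a^{2d}$.
The error term obtained is explicit and smaller than the original one,
and the constant $1/3$ may be replaced by any constant less than $1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p\geq 3$ be a prime.
Let $H$ be a subgroup of $({\mathbb Z}/p{\mathbb Z})^*$ of odd order $d$ and index $m=(p-1)/d$.
Write $X_p^-(H)$ for the set of the $m/2$ odd Dirichlet characters modulo $p$ that are trivial on $H$.
Let $d_0\geq 1$ be an integer not divisible by $p$.
Each $\chi\in X_p^-(H)$ induces a character $\chi'$ modulo $d_0p$, and we set
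$$M_{d_0}(p,H):=\frac{2}{m}\sum_{\chi\in X_p^-(H)}|L(1,\chi')|^2.$$
The letter $q$ always denotes a prime.
The expected value of this mean is
$$\kappa_{d_0}:=\frac{\pi^2}{6}\prod_{q\mid d_0}\left(1-\frac{1}{q^2}\right)
=\sum_{\substack{n\geq 1\\ \gcd(n,d_0)=1}}\frac{1}{n^2}.$$

The subfield $K$ of ${\mathbb Q}(\zeta_p)$ fixed by $H$ is imaginary of degree $m$,
and every imaginary abelian field of conductor $p$ arises in this way.
Let $h_K^-$ be its relative class number and $w_K$ its number of roots of unity.
The analytic class number formula reads
\begin{equation}\label{classnumber}
h_K^-=w_K\left(\frac{p}{4\pi^2}\right)^{m/4}\prod_{\chi\in X_p^-(H)}|L(1,\chi)|
\end{equation}
(see \cite[Chapter 4]{Was}; the Hasse unit index of the cyclic field $K$ is $1$, see \cite{Lem}).
Since $L(1,\chi')=L(1,\chi)\prod_{q\mid d_0}(1-\chi(q)/q)$,
the arithmetic-geometric mean inequality turns \eqref{classnumber} into
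\begin{equation}\label{AMGM}
h_K^-\leq w_K\left(\frac{pM_{d_0}(p,H)}{4\pi^2D_{d_0}(p,H)}\right)^{m/4},
\end{equation}
where
$$D_{d_0}(p,H):=\prod_{q\mid d_0}\ \prod_{\chi\in X_p^-(H)}
\left|1-\frac{\chi(q)}{q}\right|^{4/m}.$$

For $d_0=1$, the mean value is known exactly when $d=1$ (see \cite{Wal})
and when $d=3$ (see \cite{Lou2}),
and its asymptotic behavior for slowly growing $d$ was found in \cite{LM1}.
The idea of taking $d_0>1$ in \eqref{AMGM} to get better bounds comes from \cite{Lou1}.
Louboutin and Munsch combined these two directions as follows.

\begin{theorem*}[{See \cite[Theorem 1.1]{LM2}}]
Fix a square-free $d_0\geq 1$ and a positive constant $C<4\pi^2$.
As $p\to\infty$, uniformly for $d\leq\frac{\log p}{3\log\log p}$,
\begin{equation}\label{LM}
M_{d_0}(p,H)=\kappa_{d_0}+O\left(d(\log p)^2p^{-\frac{1}{d-1}}\right)=\kappa_{d_0}+o(1).
\end{equation}
In the same range, $h_K^-\leq w_K(p/C)^{(p-1)/4d}$ for all large $p$.
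\end{theorem*}

They expand $M_{d_0}(p,H)$ into twisted moments and express these by Dedekind--Rademacher sums.
The main term then comes from a reciprocity law.
The error term comes from the Koksma--Hlawka inequality and a discrepancy bound from \cite{LM1},
which in turn depends on the Erd\H{o}s--Tur\'an--Koksma inequality, on a theorem of Niederreiter,
and on a lower bound for the solutions of certain linear congruences.
A second proof in \cite[Section 4]{LM2} also uses discrepancy.

Three later papers are closely related.
Borda, Munsch and Shparlinski \cite[Corollary 2.2]{BMS} bound the Dedekind sums
through continued fractions and the Barkan--Hickerson formula.
For $d_0=1$ this removes the logarithms from \eqref{LM}.
Also for $d_0=1$, Munsch and Shparlinski \cite[Theorem 2.1]{MS}
treat all even moments in the range $\phi(d)=o(\log p)$.
They apply orthogonality to smoothed Dirichlet series
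and control the off-diagonal terms with the help of product sets of Farey fractions.
In that range, Louboutin \cite[Theorem 1]{Lou3} proves that $(h_K^-/w_K)^{4/m}\sim p/4\pi^2$,
using \cite{MS}, the Brun--Titchmarsh inequality and the Borel--Carath\'eodory lemma.

Our aim is to show that, of all these tools, the theorem above needs only
the lower bound for the solutions of linear congruences, whose proof takes a few lines.
Apart from textbook facts on characters and series,
the only result we quote is \eqref{classnumber}.
We prove the following.

\boxedresult{
\begin{theorem}\label{main}
Set $R:=p^{1/\phi(d)}$. For all $p$, $H$ and $d_0$ as above,
\begin{equation}\label{explicit}
\left|M_{d_0}(p,H)-\kappa_{d_0}\right|\leq 24\,d_0\,d\,\frac{1+\log R}{R}.
\end{equation}
Now fix $\theta\in(0,1)$ and assume that $d\leq\theta\frac{\log p}{\log\log p}$.
Then for fixed $d_0$ we have $M_{d_0}(p,H)=\kappa_{d_0}+o(1)$ as $p\to\infty$, uniformly in $H$.
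Furthermore, if $0<C<4\pi^2$ and $p$ is large enough in terms of $C$ and $\theta$, then
\begin{equation}\label{boundh}
h_K^-\leq w_K\left(\frac{p}{C}\right)^{(p-1)/4d}.
\end{equation}
\end{theorem}}

\begin{Remark}
The case $\theta=1/3$ contains \cite[Theorem 1.1]{LM2}.
Indeed, $\log R\leq\log p$, and $\phi(d)\leq d-1$ for $d\geq 3$,
so \eqref{explicit} implies \eqref{LM} with a factor $\log p$ to spare.
For $d=1$, where the exponent in \eqref{LM} is undefined,
\eqref{explicit} gives the error term $O((\log p)/p)$.
We do not recover the sharper conclusions of \cite{BMS}, \cite{MS} and \cite{Lou3} described above.
\end{Remark}

The paper is arranged as follows.
\begin{itemize}
\item In Section \ref{prelim} we prove the one arithmetic lemma we need
and use it to estimate $D_{d_0}(p,H)$.
\item In Section \ref{meansquare} we write $L(1,\chi')$ as a finite sum
and prove Theorem \ref{main}.
\item In Section \ref{conclusion}, which is not part of the proof,
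we explain why equidistribution can be avoided.
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{An algebraic lemma}
For positive integers $a$ and $b$, set
$$\epsilon(a,b):=\frac{2}{m}\sum_{\chi\in X_p^-(H)}\chi(a)\overline{\chi}(b),$$
so that $|\epsilon(a,b)|=|\epsilon(b,a)|\leq 1$.
The lower bound in the next lemma goes back to \cite[Lemma 4.6]{LM1},
and our proof of it is essentially that of \cite[Lemma 3.3]{BMS}.

\begin{lemma}\label{gap}
Assume that $1\leq a<b$ and $\epsilon(a,b)\neq 0$.
Then $b\equiv\pm ha\pmod p$ for some $h\in H$, and $b>R/2$.
\end{lemma}

\begin{proof}
Clearly $p\nmid ab$.
Let $\psi$ be any character modulo $p$ that is trivial on the group $\pm H$.
Multiplication by $\psi$ permutes $X_p^-(H)$,
so $\epsilon(a,b)=\psi(a)\overline{\psi}(b)\epsilon(a,b)$ and $\psi(a)=\psi(b)$.
As this holds for every such $\psi$, the class of $b/a$ lies in $\pm H$.
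Therefore $p$ divides
$$b^{2d}-a^{2d}=\prod_{k\mid 2d}\Phi_k(b,a),
\quad\text{where}\quad
\Phi_k(b,a):=\prod_{\zeta}(b-\zeta a)\in{\mathbb Z}\setminus\{0\}$$
and $\zeta$ runs over the primitive complex $k$th roots of unity.
Hence $p$ divides one of the factors, and for that factor
$$p\leq|\Phi_k(b,a)|<(2b)^{\phi(k)}\leq(2b)^{\phi(d)},$$
because $\phi(k)\leq\phi(2d)=\phi(d)$.
\end{proof}

\subsection{The Euler factors at the primes dividing $d_0$}
As in \cite{Lou3}, we take logarithms and apply orthogonality to the prime powers.

\begin{corollary}\label{Euler}
Let $\omega(d_0)$ be the number of primes dividing $d_0$. Then
$$|\log D_{d_0}(p,H)|\leq 8\omega(d_0)/R.$$
\end{corollary}

\begin{proof}
The power series of the logarithm gives
$$\log D_{d_0}(p,H)=-2\,{\rm Re}\sum_{q\mid d_0}\sum_{k\geq 1}\frac{\epsilon(1,q^k)}{kq^k}.$$
By Lemma \ref{gap}, only the $k$ with $q^k>R/2$ contribute.
For each $q$, the geometric series $\sum q^{-k}$ over these $k$ is at most $4/R$.
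\end{proof}

\section{Mean square values of $L$-functions}\label{meansquare}

\subsection{A finite sum for $L(1,\chi')$}
Set $f:=d_0p$ and
$$A:=\{a\in{\mathbb Z};\ 1\leq a<f/2\text{ and }\gcd(a,f)=1\}.$$
For $k\geq 0$, the integers coprime with $f$ between $kf$ and $(k+1)f$
are the $kf+a$ and the $(k+1)f-a$ with $a\in A$.
The odd character $\chi'$ takes the values $\chi(a)$ and $-\chi(a)$ at these integers.
Summing the Dirichlet series period by period, we get
\begin{equation}\label{finite}
L(1,\chi')=\sum_{a\in A}\chi(a)c(a),
\end{equation}
where
$$c(a):=\frac{1}{a}-\frac{1}{f-a}+\frac{1}{f+a}-\frac{1}{2f-a}+\cdots.$$
Since $a<f/2$, the terms of this alternating series decrease in absolute value. Hence
\begin{equation}\label{Leibniz}
0<c(a)<\frac{1}{a}
\quad\text{and}\quad
\frac{1}{a}-c(a)<\frac{1}{f-a}<\frac{2}{f}.
\end{equation}

\subsection{Proof of Theorem \ref{main}}
The function $\eta(x):=(1+\log x)/x$ decreases for $x\geq 1$, and $1<R\leq p\leq f$.
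We will use the bounds $\sum_{n\leq x}1/n\leq 1+\log x$ and $\sum_{n>x}1/n^2\leq 2/x$,
valid for $x\geq 1$.
By \eqref{finite},
$$M_{d_0}(p,H)=\sum_{a\in A}c(a)^2
+\sum_{\substack{a,b\in A\\ a\neq b}}\epsilon(a,b)c(a)c(b)
=:\Sigma_1+\Sigma_2.$$

\medskip\noindent{\bf 1. The diagonal.}
By \eqref{Leibniz}, we have $0<1/a^2-c(a)^2<4/(af)$ for $a\in A$.
Also, every positive integer $n\leq p/2$ coprime with $d_0$ belongs to $A$.
Therefore
\begin{equation}\label{diagonal}
0\leq\kappa_{d_0}-\Sigma_1
\leq\frac{4}{f}\sum_{a\leq f}\frac{1}{a}+\sum_{n>p/2}\frac{1}{n^2}
\leq 4\eta(f)+\frac{4}{p}
\leq 8\eta(R).
\end{equation}

\medskip\noindent{\bf 2. The off-diagonal.}
Fix $a\in A$ and consider the $b\in A$ with $b>a$ and $\epsilon(a,b)\neq 0$.
By Lemma \ref{gap} they lie in $2d$ classes modulo $p$,
so there are at most $2dd_0$ of them.
Each satisfies $c(b)<1/b<\min(2/R,1/a)$, by \eqref{Leibniz} and Lemma \ref{gap}.
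Doubling to account for the pairs with $b<a$, we obtain
\begin{equation}\label{offdiagonal}
|\Sigma_2|\leq 4dd_0\left(\frac{2}{R}\sum_{a\leq R}\frac{1}{a}+\sum_{a>R}\frac{1}{a^2}\right)
\leq 16dd_0\,\eta(R).
\end{equation}
Adding \eqref{diagonal} and \eqref{offdiagonal} gives \eqref{explicit}.

\medskip\noindent{\bf 3. The range of $d$.}
If $d\leq\theta\frac{\log p}{\log\log p}$, then $R\geq p^{1/d}\geq(\log p)^{1/\theta}$.
Thus, uniformly in $H$ as $p\to\infty$, we have $R\to\infty$ and
$$d\,\eta(R)\leq d\,\eta\bigl((\log p)^{1/\theta}\bigr)\ll(\log p)^{1-1/\theta}=o(1).$$
For fixed $d_0$, it follows that $M_{d_0}(p,H)\to\kappa_{d_0}$ by \eqref{explicit},
and that $D_{d_0}(p,H)\to 1$ by Corollary \ref{Euler}.

\medskip\noindent{\bf 4. The class number.}
Choose $y\geq 2$ with $1+2/y<4\pi^2/C$, and let $d_0$ be the product of the primes $q\leq y$.
Then $\kappa_{d_0}\leq 1+\sum_{n>y}1/n^2<4\pi^2/C$.
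By the previous step, $M_{d_0}(p,H)/D_{d_0}(p,H)\leq 4\pi^2/C$
once $p>y$ is large enough in terms of $C$ and $\theta$.
Now \eqref{boundh} follows from \eqref{AMGM}.\qed

\section{Conclusion}\label{conclusion}

Euler's partial fraction expansion gives $c(a)=\frac{\pi}{f}\cot\frac{\pi a}{f}$.
So \eqref{finite} is the classical cotangent formula for $L(1,\chi')$,
which is also the starting point of \cite{Lou1} and \cite{LM2}.
For $d_0=1$ it shows that
$$\Sigma_2=\frac{2\pi^2}{p}\sum_{1\neq h\in H}s(h,p),$$
where $s(h,p)$ is the Dedekind sum.
In \cite{LM2}, $s(h,p)$ is estimated as a sum of products of sawtooth functions.
Most of these products have comparable size, so one has to detect cancellation,
and this is the role of discrepancy theory.
The weights $c(a)$, on the other hand, are concentrated on small $a$,
and by Lemma \ref{gap} two distinct small integers never interact.
Absolute values therefore suffice.
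For the same reason the condition $\gcd(ab,d_0)=1$ can simply be dropped in \eqref{offdiagonal},
while on the diagonal it produces $\kappa_{d_0}$ directly.
This is why twisted moments and reciprocity laws are not needed either.

\end{document}
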